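\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{The verifier for small partitions}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sfF}{\mathsf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kronecker coefficients of exponentially large partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

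\begin{document}
\maketitle

\section*{Introduction}

The {\sf Kronecker coefficients} $g(\lambda,\mu,\nu)$ are the multiplicities in a tensor product of two simple modules for the symmetric group $\mathfrak S_n$. The central problem about them is to say what they count \cite{Sta}. Positive rules are known when one partition is a hook \cite{Bla} and, very recently, when one partition has two rows \cite{LP}. Bowman, De Visscher and Enyang gave a rule for the stable coefficients $\overline g(\lambda,\mu,\nu)$ labelled by co-Pieri triples \cite{BDE}. The full stable problem is now known to be as hard as the original one \cite{IP}.

The objects counted by a good rule are small and easy to recognise. A Littlewood--Richardson tableau with $\ell$ rows is specified by $O(\ell^2)$ integers, so it can be checked in time polynomial in $\ell$ and $\log n$. The two-row rule of \cite{LP} also has certificates of size polynomial in $\ell$ and $\log n$. This is the standard set by Mulmuley for Geometric Complexity Theory \cite{Mul}, where the partitions have polynomially many rows but their size is not bounded, and where multiplicities are needed as well as positivity \cite{BIP}.

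For arbitrary triples, the only known description with an efficient membership test is quantum mechanical. It is due to Bravyi, Chowdhury, Gosset, Havl\'{\i}\v{c}ek and Zhu \cite{BCGHZ} and to Ikenmeyer and Subramanian \cite{IS}, and it was extended to plethysm in \cite{CHPPW}.

\begin{known}
There is a quantum circuit of size polynomial in $n$ which accepts a space of dimension $g(\lambda,\mu,\nu)$ and rejects its orthogonal complement.
\end{known}

These circuits use the Fourier transform over $\mathfrak S_n$ or the Schur transform, and they handle the $n$ boxes individually. They therefore have exponential size when the parts are written in binary. In that setting the known general descriptions are signed \cite{BI}, or else are efficient only when the number of rows is fixed \cite{CDW}. The purpose of this paper is to replace $n$ by $\log n$, for all triples. We allow both the rows and the columns to be exponentially long, and measure a partition by the side of its Durfee square.

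\begin{main}
Let $\lambda,\mu,\nu\vdash n$ have Durfee squares of side at most $d$, and let $0<\varepsilon\leq1/2$. From their Frobenius coordinates one can construct, in time polynomial in $d$, $\log n$ and $\log(1/\varepsilon)$, a quantum circuit with $O(d^3\log(n/\varepsilon))$ input qubits whose acceptance operator lies within $\varepsilon$ of an orthogonal projection of rank $g(\lambda,\mu,\nu)$.
\end{main}

For fixed $\varepsilon$, the number of input qubits is of the same order as the upper bound $O(d^3\log n)$ of Pak and Panova for $\log g(\lambda,\mu,\nu)$ \cite{PP}.

\medskip
\noindent\textbf{Consequences.} Suppose that partitions are given in binary, either by their parts or by their Frobenius coordinates.
\begin{itemize}
\item[$(i)$] The Kronecker coefficients and the stable Kronecker coefficients belong to $\#\mathsf{BQP}$, the quantum analogue of $\#\mathsf P$.
\item[$(ii)$] Their positivity belongs to $\mathsf{QMA}$. Positivity of $g$ is $\mathsf{NP}$-hard already in unary \cite{IMW}. Thus the known bounds, $\mathsf{NP}$ from below and $\mathsf{QMA}$ from above, are now the same for all of these encodings.
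\item[$(iii)$] Pak has conjectured that no positive rule exists \cite{Pak}. The analogous statement for squares of characters was proved, assuming that the polynomial hierarchy does not collapse, by showing that their vanishing is $\mathsf{C_=P}$-hard \cite{IPP}. One might hope to imitate this argument using very large partitions. By $(ii)$, doing so would prove that $\mathsf{coC_=P}\subseteq\mathsf{QMA}$.
\end{itemize}

We do not obtain a classical positive rule for general triples, and that problem remains open. We do prove one classical statement in the same direction. It is a subtraction-free {\sf doubling rule}, which expresses the coefficients along certain rays in terms of coefficients of polynomial size (Theorem~\ref{doubling}).

In more detail, $g(\lambda,\mu,\nu)$ is the dimension of a space of highest weight vectors in a Fock space with $O(d^3)$ modes. There are two obstacles to testing membership of this space quickly. The first is that the raising operators have exponentially large norm, and that the differences $\lambda_i-\lambda_j$ may lie on many different scales. We deduce from the extremal projector of \cite{AST} that the tests attached to the individual roots combine with a spectral gap which is \emph{independent of the weight}. The second obstacle is to apply a rotation to exponentially many particles. For this we work in position coordinates, where a rotation is a bounded product of shears. This device is familiar from simulations of the harmonic oscillator \cite{Som,JISBJ}, and it has been used to implement large symmetric powers of $SU(k)$ for fixed $k$ \cite{IJJS}. We give the estimates that we need in full.

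\medskip
\noindent\textbf{Structure of the paper.} In Section 1 we realise the Kronecker coefficients in Fock space and fix our conventions on circuits. In Section 2 we factorise the projection onto highest weight vectors into pieces labelled by roots; this is the heart of the paper. In Section 3 we pass from Fock space to a finite grid. That section is purely analytic, and a reader who accepts Proposition~\ref{grid} may skip the rest of it. We prove the Main Theorem in Section 4 and the doubling rule in Section 5. Section 6 contains examples.

\section{Kronecker coefficients, Fock space and verifiers}

\subsection{The Kronecker coefficients}
For $\kappa\vdash n$, let $\mathbf S(\kappa)$ be the Specht module and let $\kappa'$ be the conjugate partition. Then
\[
g(\lambda,\mu,\nu)=\dim\big(\mathbf S(\lambda)\otimes\mathbf S(\mu)\otimes\mathbf S(\nu)\big)^{\mathfrak S_n}.
\]
The {\sf Durfee size} of $\kappa$ is the largest $e$ such that $\kappa_e\geq e$. The {\sf Frobenius coordinates} of $\kappa$ are the numbers $\kappa_i-i$ and $\kappa'_i-i$ for $i\leq e$.

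Until the end of Section 4, we fix $(\kappa^1,\kappa^2,\kappa^3)=(\lambda,\mu,\nu)$ with $n\geq2$. We write $d_t\leq d$ for the Durfee size of $\kappa^t$, and we may assume that $d=\max_t d_t$.

\subsection{Fock space}
Let $V_t=\CC^{d_t|d_t}$ be the superspace with even basis vectors labelled by $1,\dots,d_t$ and odd basis vectors labelled by $\bar1,\dots,\bar d_t$. We order the labels as just listed. The matrix units $E_{xy}\in\mathfrak{gl}(V_t)$ with $x<y$ are the {\sf raising operators}.

By the duality of Berele--Regev and Sergeev \cite[Chapter 3]{CW}, we have
\[
V_t^{\otimes n}=\bigoplus_\kappa\mathbf S(\kappa)\otimes L_t(\kappa),
\]
where the sum is over $\kappa\vdash n$ with $\kappa_{d_t+1}\leq d_t$. The $L_t(\kappa)$ are pairwise non-isomorphic simple modules. The highest weight of $L_t(\kappa^t)$ is
\begin{equation}\label{weight}
\big(\kappa^t_1,\dots,\kappa^t_{d_t}\ \big|\ (\kappa^t)'_1-d_t,\dots,(\kappa^t)'_{d_t}-d_t\big).
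\end{equation}
Put $V=V_1\otimes V_2\otimes V_3$. Taking $\mathfrak S_n$-invariants shows that $L_1(\lambda)\otimes L_2(\mu)\otimes L_3(\nu)$ has multiplicity $g(\lambda,\mu,\nu)$ in the supersymmetric power $\Sym^nV$.

We call the product basis vectors of $V$ {\sf cells}. There are $D=4d_1d_2d_3$ even cells and $D$ odd cells. The algebra $\Sym V$ is a dense subspace of the {\sf Fock space}
\[
\mathscr F=L^2(\RR^D)\otimes(\CC^2)^{\otimes D},
\]
in which monomials in the even cells correspond to multiples of Hermite functions.

Each cell has an annihilation operator $c$. For an even cell, $c=(x+ip)/\sqrt2$, where $x$ is the corresponding coordinate and $p=-i\,\partial/\partial x$. For an odd cell, $c$ is the usual Jordan--Wigner operator on the qubits. The matrix units of $\mathfrak{gl}(V_1)$ act by
\begin{equation}\label{units}
E_{xy}=\sum_{z,z'}\pm\,c_{xzz'}^*\,c_{yzz'},
\end{equation}
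and similarly for the other two factors. The signs are given by the Koszul rule, and are all $+$ when $E_{xy}$ is even. We have $E_{xy}^*=E_{yx}$, and $E_{xx}$ counts the particles in the cells which carry the label $x$ in the given factor.

Let $W_0\subseteq\Sym^nV$ be the weight space whose three weights are given by \eqref{weight}. Let $H^{\ev}\subseteq W_0$ be the subspace killed by all even raising operators. Let $H\subseteq H^{\ev}$ be the subspace killed by all raising operators. We write $\Pi$, $P^{\ev}$ and $P$ for the orthogonal projections onto $W_0$, $H^{\ev}$ and $H$. By the above,
\begin{equation}\label{rank}
\operatorname{rank}P=g(\lambda,\mu,\nu).
\end{equation}

\subsection{Verifiers}
A quantum circuit $U$ acts on an input register together with some ancillas. We say that it {\sf realises} the contraction $T=(1\otimes\langle0|)U(1\otimes|0\rangle)$. If we accept precisely when all ancillas return to zero, then the {\sf acceptance operator} is $T^*T$.

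A function $f$ belongs to $\#\mathsf{BQP}$ if one can construct in polynomial time a circuit whose acceptance operator has exactly $f$ eigenvalues at least $2/3$, with all the others at most $1/3$ \cite{BFS}. In this case the condition $f>0$ belongs to $\mathsf{QMA}$.

We use the following standard constructions \cite{GSLW}. One can realise products and adjoints of realised operators, and their multiples by scalars of modulus at most one. One can realise the average of $2^b$ operators, given a circuit which realises them under the control of a $b$-bit index. One can realise any diagonal contraction whose entries are computable in polynomial time. Rounding errors of size $\eta$ cost a factor polynomial in $\log(1/\eta)$, and we absorb them in our estimates.

\begin{defn}
Fix an isometry $\bJ$ from a finite-dimensional space $\cE$ into the input register. Let $W,W'\subseteq\cE$ be subspaces and let $T:W\to W'$ be a contraction. A circuit {\sf tracks} $T$ with error $\eta$ if it realises an operator $\widetilde T$ such that
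\[
\|(\widetilde T\bJ-\bJ T)|_W\|\leq\eta\qquad\text{and}\qquad\|(\widetilde T^*\bJ-\bJ T^*)|_{W'}\|\leq\eta .
\]
\end{defn}

Errors add under composition and do not increase under averaging. The following is a form of oblivious amplitude amplification.

\begin{lem}\label{amplify}
Let $T:W\to W'$ be a partial isometry, and let $s\geq1$ be known. Given a circuit which tracks $T/s$ with error $\eta$, one can track $T$ with error $O(s^2\eta)$, using the circuit and its inverse $O(s)$ times.
\end{lem}

\begin{proof}
Choose an odd integer $m=O(s)$ with $\sin(\pi/2m)\leq1/s$. After multiplying by a scalar, we may assume that equality holds. Put
\[
\widetilde A=\begin{pmatrix}0&\widetilde T^*\\ \widetilde T&0\end{pmatrix},\qquad
A=\frac1s\begin{pmatrix}0&T^*\\ T&0\end{pmatrix}.
\]
Let $\mathsf T_j$ and $\mathsf U_j$ be the Chebyshev polynomials. Apply the circuit and its inverse alternately, $m$ times in all, and separate them by reflections in the zero state of the ancillas. Up to sign, this realises the lower left block of $\mathsf T_m(\widetilde A)$ \cite{GSLW}. Since $T$ is a partial isometry, the corresponding block of $\mathsf T_m(A)$ is $\pm T$.

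Write $\bJ$ also for the induced isometry on $W\oplus W'$, and put $\Delta_j=\mathsf T_j(\widetilde A)\bJ-\bJ\mathsf T_j(A)$. Then $\Delta_0=0$, $\|\Delta_1\|\leq\eta$, and
\[
\Delta_{j+1}=2\widetilde A\Delta_j-\Delta_{j-1}+2\Delta_1\mathsf T_j(A).
\]
Hence
\[
\Delta_m=\mathsf U_{m-1}(\widetilde A)\Delta_1+2\sum_{j=1}^{m-1}\mathsf U_{m-1-j}(\widetilde A)\Delta_1\mathsf T_j(A).
\]
On $[-1,1]$ we have $|\mathsf T_j|\leq1$ and $|\mathsf U_j|\leq j+1$. Therefore $\|\Delta_m\|\leq m^2\eta$.
\end{proof}

\section{The projection onto highest weight vectors}

\subsection{Even roots}
A positive even root $\alpha$ is a pair of labels of the same parity in the same factor, say $(i,j)$ or $(\bar i,\bar j)$ with $i<j$. There are $R\leq3d^2$ such roots.

Let $E_\alpha$ be the corresponding raising operator, and put $H_\alpha=[E_\alpha,E_\alpha^*]$. On $W_0$, the operator $H_\alpha$ is a scalar $m_\alpha\geq0$. The pair $E_\alpha,E_\alpha^*$ integrates to a unitary action $\Gamma_\alpha$ of $SU(2)$ on $\mathscr F$.

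We let $Q_\alpha$ be the orthogonal projection onto the vectors $v$ such that $E_\alpha v=0$ and $H_\alpha v=m_\alpha v$. It commutes with every $E_{xx}$, and so it preserves $W_0$. The next lemma writes $Q_\alpha$ as an average of unitary operators, multiplied by a constant which is less than two for every value of $m_\alpha$.

\begin{lem}\label{average}
Write $m=m_\alpha$. For $t\in[0,1]$, put $a=t^{1/(m+2)}$ and $b=\sqrt{1-a^2}$, and define
\[
u(t,\varphi,\psi)=\begin{pmatrix}e^{i\varphi}&0\\0&e^{i\psi}\end{pmatrix}
\begin{pmatrix}a&-b\\b&a\end{pmatrix}
\begin{pmatrix}1&0\\0&e^{-i(\varphi+\psi)}\end{pmatrix}\in SU(2).
\]
Let $t$ be uniform on $[0,1]$, and let $\varphi,\psi$ be uniform on $[0,2\pi]$, all independently. Then
\[
Q_\alpha=\frac{2(m+1)}{m+2}\ \mathbb E\big[e^{-im\varphi}\,\Gamma_\alpha(u(t,\varphi,\psi))\big].
\]
\end{lem}

\begin{proof}
The diagonal matrix coefficient of the highest weight vector of $\Sym^m\CC^2$ is $u_{11}^m$. By Schur orthogonality,
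\[
Q_\alpha=(m+1)\int_{SU(2)}\overline{u_{11}}^{\,m}\,\Gamma_\alpha(u)\,du .
\]
Under Haar measure, $s=|u_{11}|^2$ and the arguments of $u_{11}$ and $u_{21}$ are independent and uniform. Now substitute $s=t^{2/(m+2)}$, so that $s^{m/2}ds=\frac2{m+2}\,dt$.
\end{proof}

\subsection{The extremal projector and a uniform gap}
The projections $Q_\alpha$ do not commute. We compare their product with an exact formula for $P^{\ev}$.

Write $(z)_r=z(z+1)\cdots(z+r-1)$. For $\alpha=(i,j)$ or $(\bar i,\bar j)$, define the following operator on $W_0$:
\[
p_\alpha=\sum_{r\geq0}\frac{(-1)^r}{r!\,(m_\alpha+j-i+1)_r}\,(E_\alpha^*)^rE_\alpha^r .
\]
The even subalgebra is a sum of six general linear Lie algebras. We list its positive roots as $\alpha_1,\dots,\alpha_R$, taking one summand at a time and using the lexicographic order within each summand.

\begin{thm}[\cite{AST}; see also {\cite[\S2]{Mol}}]\label{ast}
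On $W_0$ we have $P^{\ev}=p_{\alpha_1}\cdots p_{\alpha_R}$.
\end{thm}

The theorem is usually stated as saying that this product projects a dominant weight space onto its highest weight vectors, along the images of the lowering operators. Our representation is unitary, so this projection is the orthogonal one. The useful feature for us is that every factor is a contraction.

\begin{lem}\label{contraction}
On $W_0$, the operator $p_\alpha$ commutes with $Q_\alpha$ and satisfies $Q_\alpha\leq p_\alpha\leq1$.
\end{lem}

\begin{proof}
Write $m=m_\alpha$ and $t=j-i\geq1$. The space $W_0$ is the orthogonal sum of subspaces $W^{(k)}$ for $k\geq0$, where $W^{(k)}$ lies in the $SU(2)$-isotypic component of highest weight $m+2k$. The image of $Q_\alpha$ is $W^{(0)}$.

On $W^{(k)}$, the operator $(E_\alpha^*)^rE_\alpha^r$ is the scalar $(-1)^r(-k)_r(m+k+1)_r$. By the Chu--Vandermonde identity, $p_\alpha$ acts on $W^{(k)}$ by
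\[
\sum_{r\geq0}\frac{(-k)_r(m+k+1)_r}{r!\,(m+t+1)_r}=\frac{(t-k)_k}{(m+t+1)_k}.
\]
This equals $1$ for $k=0$. It lies in $(0,1)$ for $0<k<t$, and it vanishes for $k\geq t$.
\end{proof}

\begin{thm}\label{gap}
Suppose that $R\geq1$, and put $Q=Q_{\alpha_R}\cdots Q_{\alpha_1}$. For every $r\geq1$,
\[
\|Q^r\Pi-P^{\ev}\|\leq(1-R^{-3})^{r/2}.
\]
\end{thm}

\begin{proof}
Each $Q_\alpha$ is self-adjoint and fixes $H^{\ev}$ pointwise. It therefore preserves the orthogonal complement of $H^{\ev}$ in $W_0$. Let $v$ be a unit vector in this complement. It suffices to show that $\|Qv\|^2\leq1-R^{-3}$.

By Theorem~\ref{ast},
\[
v=v-P^{\ev}v=\sum_{k=1}^Rp_{\alpha_1}\cdots p_{\alpha_{k-1}}(1-p_{\alpha_k})v .
\]
Lemma~\ref{contraction} now gives
\begin{equation}\label{sumdist}
1\leq\sum_{k=1}^R\|v-Q_{\alpha_k}v\| .
\end{equation}

We finish with a standard estimate for products of projections; compare \cite{Gao}. Put $v_0=v$ and $v_k=Q_{\alpha_k}v_{k-1}$. By Pythagoras,
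\[
\Delta:=1-\|Qv\|^2=\sum_{k=1}^R\|v_k-v_{k-1}\|^2 .
\]
Since $v_k$ lies in the image of $Q_{\alpha_k}$, we have
\[
\|v-Q_{\alpha_k}v\|\leq\|v-v_k\|\leq\sqrt{R\Delta}.
\]
Together with \eqref{sumdist}, this gives $1\leq R\sqrt{R\Delta}$. Thus $\Delta\geq R^{-3}$.
\end{proof}

If $R=0$, then $P^{\ev}=\Pi$ and we set $Q=1$.

\subsection{Odd roots}
The odd raising operators are the $E_{i\bar j}$ in the three factors. We list them as $X_1,\dots,X_q$, taking one factor at a time. Within a factor we order them by decreasing $i$ and then, for fixed $i$, by increasing $j$. They anticommute and square to zero.

Let $W_r$ be the weight space obtained from $W_0$ by subtracting the roots of $X_1,\dots,X_r$. Suppose that $X_r=E_{i\bar j}$ belongs to the factor with partition $\kappa$ and Durfee size $e$. Then
\[
X_rX_r^*+X_r^*X_r=E_{ii}+E_{\bar j\bar j}.
\]
On both $W_{r-1}$ and $W_r$, this operator acts by the scalar
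\[
h_r=\big(\kappa_i-(j-1)\big)+\big(\kappa'_j-e+(e-i)\big)=\kappa_i+\kappa'_j-i-j+1 .
\]
This is the hook length of the box $(i,j)$ of the Durfee square, and so $1\leq h_r\leq n$. Since $X_r^2=0$, the map
\[
Y_r=h_r^{-1/2}X_r^*:W_{r-1}\to W_r
\]
is a partial isometry. We put $Y=Y_q\cdots Y_1$.

\begin{prop}\label{odd}
We have $P^{\ev}Y^*YP^{\ev}=P$.
\end{prop}

\begin{proof}
On $W_0$, the operator $Y^*Y$ is a scalar multiple of $(X_1\cdots X_q)(X_q^*\cdots X_1^*)$. Its image is therefore killed by every $X_r$. Each of the two bracketed products spans a top exterior power, and so commutes with the even raising operators. Hence $Y^*Y$ is self-adjoint and maps $H^{\ev}$ into $H$. It remains to show that it fixes $H$ pointwise.

For this we use odd reflections. Consider any total order on the labels of a factor in which $i$ immediately precedes $\bar j$. Suppose that a vector $v$ is killed by all $E_{xy}$ with $x<y$ in this order. We claim that $E_{\bar ji}v$ has the same property for the order in which $i$ and $\bar j$ are interchanged.

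First, $E_{\bar ji}^2=0$. For any other pair $x<y$ in the new order, the operator $E_{xy}$ kills $v$. Its supercommutator with $E_{\bar ji}$ is zero, or is $\pm E_{xi}$ with $x<i$, or is $\pm E_{\bar jy}$ with $\bar j<y$. In each case the supercommutator kills $v$, which proves the claim.

Our list $X_1,\dots,X_q$ moves the largest even label past all the odd labels, then the next largest, and so on. Thus each step interchanges two adjacent labels. For $v\in H$, it follows by induction that $X_r$ kills $v_{r-1}=Y_{r-1}\cdots Y_1v$. Therefore
\[
Y_r^*Y_rv_{r-1}=h_r^{-1}X_rX_r^*v_{r-1}=v_{r-1}
\]
for all $r$, and so $Y^*Yv=v$.
\end{proof}

\section{The action of the unitary group on a finite grid}

In this section $e\in\{1,2\}$ denotes the number of variables. All implied constants are absolute.

We write $N=\frac12\sum_j(x_j^2+p_j^2-1)$ for the number operator on $L^2(\RR^e)$. We write $\cB^e_K$ for the sum of its eigenspaces with eigenvalue at most $K$. Since $x=(c+c^*)/\sqrt2$, we have $x^k\cB^1_h\subseteq\cB^1_{h+k}$ and
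\begin{equation}\label{moments}
\|x^kf\|\leq(2(h+k))^{k/2}\|f\|\qquad(f\in\cB^1_h).
\end{equation}
The Fourier transform
\[
(\sfF f)(p)=(2\pi)^{-1/2}\int f(x)e^{-ipx}\,dx
\]
commutes with $N$ and satisfies $p=\sfF^*x\sfF$.

We call an operator {\sf elementary} if it is of one of the following two kinds:
\begin{itemize}
\item the Fourier transform in one of the variables, or its inverse;
\item multiplication by $e^{if}$, where $f$ is a real polynomial of degree at most two with coefficients in $[-1,1]$.
\end{itemize}

\begin{lem}\label{shears}
Let $\Gamma$ be the action of $U(2)$ on $L^2(\RR^2)$. Suppose that $u\in U(2)$ is given as a product of a diagonal matrix, a real rotation and another diagonal matrix. Then $\Gamma(u)$ is a product of $O(1)$ elementary operators, whose coefficients are computable in polynomial time from the angles.
\end{lem}

\begin{proof}
By splitting each angle into boundedly many equal parts, we need only treat angles $|\theta|\leq\pi/2$. Put $\tau=\tan(\theta/2)$.

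A phase in one coordinate acts by $e^{i\theta N}$ in that variable. Mehler's formula gives
\[
e^{i\theta N}=e^{-i\theta/2}\,e^{i\tau x^2/2}\,e^{i(\sin\theta)p^2/2}\,e^{i\tau x^2/2}.
\]
A real rotation $O$ acts by $f\mapsto f\circ O^{-1}$, and
\[
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
=\begin{pmatrix}1&-\tau\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\theta&1\end{pmatrix}
\begin{pmatrix}1&-\tau\\0&1\end{pmatrix}.
\]
Finally, the shear $f\mapsto f(x_1+\tau x_2,x_2)$ equals $\sfF_1^*e^{i\tau x_1x_2}\sfF_1$, and similarly with the variables interchanged.
\end{proof}

Let $M\geq8$ be a power of two. Put
\[
\xi=\sqrt{2\pi/M},\qquad L=M\xi/2,\qquad \GG=\{j\xi\mid-M/2\leq j<M/2\}.
\]
The {\sf sampling map} sends a Schwartz function $f$ to $Sf=(\xi^{e/2}f(x))_{x\in\GG^e}$.

Every elementary operator $A$ has a unitary analogue $\widetilde A$ on $\CC^{\GG^e}$. For a multiplication operator, we restrict the function to the grid. For the Fourier transform, we use $\widetilde\sfF=(M^{-1/2}e^{-ipx})_{p,x\in\GG}$, which is the discrete Fourier transform of order $M$. Each $\widetilde A$ has a circuit of size polynomial in $\log M$.

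The norms $\|f\|_s=\|(1+N)^sf\|$ define the usual topology on Schwartz space \cite[Appendix to \S V.3]{RS}. Hence each Schwartz seminorm is bounded by a multiple of some $\|\cdot\|_s$, and conversely. It follows from the Leibniz rule that for each $s$ there is an $s'$ such that $\|Af\|_s=O(\|f\|_{s'})$, uniformly over all elementary operators $A$.

\begin{lem}\label{sampling}
There is an absolute constant $s$ such that, for all Schwartz functions $f,f'$ and all elementary operators $A$,
\[
\langle Sf,Sf'\rangle-\langle f,f'\rangle=O(M^{-1/2}\|f\|_s\|f'\|_s)
\quad\text{and}\quad
\|\widetilde ASf-SAf\|=O(M^{-1/2}\|f\|_s).
\]
\end{lem}

\begin{proof}
Choose $s$ so large that $\|f\|_s$ controls $\sup_x(1+|x|)^4(|f|+|\nabla f|)$, and also the same quantity for the partial Fourier transforms of $f$ and their inverses.

The first estimate compares an integral with its Riemann sum of mesh $\xi$ on $[-L,L)^e$. The error is $O((\xi+L^{-1})\|f\|_s\|f'\|_s)$.

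For multiplication operators we have $\widetilde AS=SA$ exactly. For the Fourier transform, define
\[
(Zf)(x)=\xi^{e/2}\sum_{k\in\mathbb Z^e}f(x+2Lk)\qquad(x\in\GG^e).
\]
Since $2\pi/\xi=2L$, Poisson summation gives $\widetilde\sfF_jZ=Z\sfF_j$. The terms with $k\neq0$ have sum $O(L^{-4}\|f\|_s)$ at each point of the grid. Hence $\|Zf-Sf\|=O(L^{-3}\|f\|_s)$. Applying this bound to $f$ and to $\sfF_j^{\pm1}f$ proves the second estimate.
\end{proof}

A verifier must also reject vectors on the grid which do not resemble any function of low energy. For this purpose we take $\sigma\geq1$ and define the {\sf cutoff}
\[
C=G\,\widetilde\sfF^*G\,\widetilde\sfF,\qquad\text{where }G=\operatorname{diag}(e^{-x^2/\sigma})_{x\in\GG}.
\]

\begin{prop}\label{grid}
Let $0<\eta<1/2$ and put $k=\lceil\log_2(1/\eta)\rceil+3$. One can choose integers $\sigma$, $K\geq n+k$ and $M$, all of size $(nD/\eta)^{O(1)}$, such that there is an isometry $J:\cB^1_K\to\CC^\GG$ with the following properties.
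\begin{enumerate}
\item[$(a)$] Let $\widetilde u$ be the product of the grid analogues of the factors in Lemma~\ref{shears}. Then
\[
\|\widetilde u(J\otimes J)-(J\otimes J)\Gamma(u)\|\leq\eta\quad\text{on }\cB^2_K.
\]
\item[$(b)$] For $1\leq h\leq n$, put $w=2\sqrt{2(h+k)}$. Let $\Theta$ be the diagonal matrix with entries $\max(-1,\min(1,x/w))$ for $x\in\GG$. Then, on $\cB^1_h$,
\[
\|\Theta J-Jx/w\|\leq\eta\qquad\text{and}\qquad\|\widetilde\sfF^*\Theta\widetilde\sfF J-Jp/w\|\leq\eta .
\]
\item[$(c)$] We have $\|C^*J-J\|\leq\eta$ on $\cB^1_n$.
\item[$(d)$] For every unit vector $v\in\CC^\GG$, the vector $Cv$ lies within $\eta$ of $J\cB^1_{K/D}$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose $\sigma$, $K$ and $M$ in this order. We take $\sigma$ to be a large fixed power of $\lceil nD/\eta\rceil$, then $K$ to be a large fixed power of $\sigma$, and then $M$ to be the least power of two exceeding a large fixed power of $K$. Call a quantity \emph{negligible} if it is at most $K^{O(1)}M^{-1/2}$. By the choice of $M$, negligible quantities are as small a fraction of $\eta$ as we need.

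On $\cB^e_K$ we have $\|f\|_s\leq(K+1)^s\|f\|$. By Lemma~\ref{sampling}, the restriction of $S$ to $\cB^1_K$ has $S^*S-1$ negligible. Thus $J=S(S^*S)^{-1/2}$ is an isometry, $J-S$ is negligible, and $\|S\|\leq2$ on $\cB^1_K$. It is enough to prove the four estimates with $S$ in place of $J$ and $\eta/2$ in place of $\eta$.

$(a)$ Apply Lemma~\ref{sampling} to each of the $O(1)$ factors in turn. All the intermediate functions have $\|\cdot\|_s$ at most $K^{O(1)}\|f\|$. The total error is therefore negligible.

$(b)$ Each diagonal entry of $\Theta$ differs from $x/w$ by at most $|x/w|^k$. For a unit vector $f\in\cB^1_h$, equation \eqref{moments} gives
\[
\|\Theta Sf-S(xf)/w\|\leq\|S((x/w)^kf)\|\leq2\cdot2^{-k}\leq\eta/4 .
\]
The estimate for $p$ follows by conjugation, since $\sfF$ preserves each $\cB^1_h$ and $\widetilde\sfF^{\pm1}S-S\sfF^{\pm1}$ is negligible on $\cB^1_K$.

$(c)$ We have $0\leq1-e^{-x^2/\sigma}\leq x^2/\sigma$. For a unit vector $f\in\cB^1_n$, equation \eqref{moments} gives $\|(1-G)Sf\|=O(n/\sigma)$. The same bound holds for $1-\widetilde\sfF^*G\widetilde\sfF$, up to a negligible error. The operator $C^*$ is the product of the two contractions $\widetilde\sfF^*G\widetilde\sfF$ and $G$, so the claim follows.

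$(d)$ We have $Cv=Sf$, where $f(x)=e^{-x^2/\sigma}f_1(x)$ and
\[
f_1(x)=(M\xi)^{-1/2}\sum_{p\in\GG}e^{-p^2/\sigma}\,(\widetilde\sfF v)(p)\,e^{ipx}.
\]
Since $(M\xi)^{-1}=\xi/2\pi$, the Cauchy--Schwarz inequality gives
\[
|f_1^{(r)}(x)|^2\leq\frac{\xi}{2\pi}\sum_{p\in\GG}p^{2r}e^{-2p^2/\sigma}=O(\sigma^{r+1/2})
\]
for each fixed $r$. This bound does not depend on $M$ or on $x$. Hence every fixed Schwartz seminorm of $f$ is at most $\sigma^{O(1)}$. In particular, $\|f\|_{s+1}\leq\sigma^{O(1)}$.

Let $f_0$ be the orthogonal projection of $f$ onto $\cB^1_{K/D}$. Then
\[
\|f-f_0\|_s\leq(D/K)\,\sigma^{O(1)} .
\]
By Lemma~\ref{sampling}, $\|Sf-Sf_0\|=O(\|f-f_0\|_s)$, which is at most $\eta/2$ by the choice of $K$. Finally, $Sf_0-Jf_0$ is negligible because $\|f_0\|\leq\sigma^{O(1)}$.
\end{proof}

\section{The verifier}

We are now ready to assemble the circuit.

\begin{proof}[Proof of the Main Theorem]
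We fix a small $\eta$, to be chosen at the end, and apply Proposition~\ref{grid}. We write $O^*(\eta)$ for a quantity bounded by $\eta$ times a polynomial in $d$ and $\log(1/\eta)$.

The input register is $(\CC^\GG)^{\otimes D}\otimes(\CC^2)^{\otimes D}$. Let $\cE\subseteq\mathscr F$ be spanned by the states with at most $K$ particles in total in the even cells. Let $\bJ$ be the restriction of $J^{\otimes D}\otimes1$ to $\cE$. The space $\cE$ contains every $W_r$, and it is invariant under the even subalgebra.

\smallskip
\noindent\emph{Step 1: group elements.} By \eqref{units}, the operator $\Gamma_\alpha(u)$ applies $u$ to each of at most $4d^2$ disjoint pairs of cells. The two cells in a pair have the same parity.

On a pair of even cells we use Proposition~\ref{grid}$(a)$. The estimate for the adjoint follows from it, since both operators are unitary and $\Gamma(u)$ preserves $\cB^2_K$. On a pair of odd cells, the operator is a two-qubit gate controlled by the parity of the qubits between them. Thus we can track $\Gamma_\alpha(u):\cE\to\cE$ with error $O^*(\eta)$. In the same way we can track $e^{i\varphi E_{xx}}$, which is a product of phases on single cells.

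All the coefficients are computable in polynomial time from the angles. We may therefore control these circuits by a register containing the angles, or the parameters $(t,\varphi,\psi)$.

\smallskip
\noindent\emph{Step 2: even projections.} On $\cE$, the eigenvalues of $E_{xx}$ are integers between $0$ and $K+D$. The projection onto the eigenvalue $a$ is therefore the average of $e^{i\varphi(E_{xx}-a)}$ over $2^b$ equally spaced angles, provided that $2^b>K+D$. Multiplying at most $6d$ such averages, we track $\Pi$ with error $O^*(\eta)$.

Next, replace each of the three integrals in Lemma~\ref{average} by a Riemann sum with $2^b$ points. On $\cE$ we have
\[
\|\Gamma_\alpha(u)-\Gamma_\alpha(u')\|\leq(K+D)\|u-u'\| .
\]
The entries of the middle factor of $u(t,\varphi,\psi)$ are bounded and monotone in $t$, and $m_\alpha\leq n\leq K$. The Riemann sum therefore has error $O((K+D)2^{-b})$. This is at most $\eta$ for some $b=O(\log(K/\eta))$.

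So we can track $Q_\alpha/s$, where $s=2(m_\alpha+1)/(m_\alpha+2)\in[1,2)$. By Lemma~\ref{amplify}, we can track $Q_\alpha$ with error $O^*(\eta)$.

Take $r=\lceil2R^3\ln(1/\eta)\rceil$. By Theorem~\ref{gap}, the composite circuit for $Q^r\Pi$ tracks $P^{\ev}:\cE\to\cE$ with error $O^*(\eta)$.

\smallskip
\noindent\emph{Step 3: odd roots.} Fix $1\leq j\leq q$ and put $h=h_j$. By \eqref{units}, the operator $X_j^*$ is a sum of $B\leq4d^2$ terms. Each term involves one even cell and one odd cell, and has the form
\[
\pm\tfrac1{\sqrt2}(x\pm ip)\,\gamma,
\]
where $\gamma$ is a creation or annihilation operator of the odd cell. The operator $\gamma$ is an average of two products of Pauli matrices, up to phases.

On $W_{j-1}$ and $W_j$, the cells occurring in $X_j$ contain $h$ particles in total. Each of them therefore contains at most $h$, and Proposition~\ref{grid}$(b)$ applies. We replace $x/w$ by $\Theta$ and $p/w$ by $\widetilde\sfF^*\Theta\widetilde\sfF$. We then average the $2B$ resulting contractions, after padding with zeros to a power of two.

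This tracks $Y_j/s:W_{j-1}\to W_j$ with error $O(\eta)$, where
\[
1\leq s=O\big(Bw/\sqrt h\big)=O\big(d^2\sqrt{\log(1/\eta)}\big).
\]
By Lemma~\ref{amplify}, we can track $Y_j$ with error $O^*(\eta)$. Composing with Step 2, we realise a contraction $A_0$ such that
\begin{equation}\label{azero}
\|A_0\bJ-\bJ YP^{\ev}\|=O^*(\eta).
\end{equation}

\smallskip
\noindent\emph{Step 4: arbitrary inputs.} Put $\mathbf C=C^{\otimes D}\otimes1$. Our verifier is the circuit realising $A=A_0\mathbf C$.

We have $(\cB^1_{K/D})^{\otimes D}\otimes(\CC^2)^{\otimes D}\subseteq\cE$. Applying Proposition~\ref{grid}$(d)$ in each tensor factor gives
\[
\|\mathbf C-\bJ\bJ^*\mathbf C\|\leq D\eta .
\]
Every vector of $W_0$ has at most $n$ particles in each cell. Applying Proposition~\ref{grid}$(c)$ in each tensor factor and taking adjoints gives
\[
\|P^{\ev}\bJ^*\mathbf C-P^{\ev}\bJ^*\|\leq D\eta .
\]
Combining these two estimates with \eqref{azero}, we obtain $\|A-\bJ YP^{\ev}\bJ^*\|=O^*(\eta)$. By Proposition~\ref{odd},
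\[
\|A^*A-\bJ P\bJ^*\|=O^*(\eta).
\]
By \eqref{rank}, $\bJ P\bJ^*$ is an orthogonal projection of rank $g(\lambda,\mu,\nu)$.

Finally, take $\eta$ to be a sufficiently large fixed power of $\varepsilon/2d$. The error is then at most $\varepsilon$. Since $d\leq n$, we have $\log M=O(\log(n/\varepsilon))$. The input register has $D(1+\log_2M)=O(d^3\log(n/\varepsilon))$ qubits. Every step uses polynomially many gates, which are computed from the weights \eqref{weight} in polynomial time.
\end{proof}

\begin{cor}
Suppose that partitions are given in binary, by their parts or by their Frobenius coordinates. Then $g$ and $\overline g$ belong to $\#\mathsf{BQP}$, and their positivity belongs to $\mathsf{QMA}$. If the vanishing of either function is $\mathsf{C_=P}$-hard under many-one reductions, then $\mathsf{coC_=P}\subseteq\mathsf{QMA}$.
\end{cor}

\begin{proof}
The Frobenius coordinates can be computed from the parts. For $g$, take $\varepsilon=1/3$ in the Main Theorem.

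Write $\kappa_{[n]}=(n-|\kappa|,\kappa_1,\kappa_2,\dots)$. By the stability bound of \cite{BOR},
\[
\overline g(\lambda,\mu,\nu)=g(\lambda_{[n]},\mu_{[n]},\nu_{[n]})\qquad\text{for }n=2(|\lambda|+|\mu|+|\nu|).
\]
The new first row increases the Durfee size by at most one, and the new Frobenius coordinates are computable in polynomial time. This proves the claims for $\overline g$. The last statement follows by taking complements.
\end{proof}

\section{A subtraction-free doubling rule}

We now turn to a classical way of passing from small partitions to large ones. The argument uses the character identity which underlies the Andersen--Haboush theorem on Steinberg modules \cite[II.3.19]{Jan}.

Fix $\ell$ and put $\delta=(\ell-1,\dots,1,0)$. For a partition $\kappa$ with at most $\ell$ rows, write $\kappa^+=2\kappa+\delta$. We denote the Littlewood--Richardson coefficients by $c^\lambda_{\alpha\rho}$, and we set $g=0$ for triples of unequal sizes.

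\begin{thm}\label{doubling}
For partitions $\lambda,\mu,\nu$ with at most $\ell$ rows,
\[
g(\lambda^+,\mu^+,\nu^+)=\sum g\big(\alpha^+,\beta^+,(\gamma^+)'\big)\,
c^\lambda_{\alpha\rho}\,c^\mu_{\beta\pi}\,c^\nu_{\gamma\tau}\;g(\rho,\pi,\tau).
\]
The sum is over partitions $\alpha,\beta,\gamma,\rho,\pi,\tau$ with at most $\ell$ rows, and only terms with $|\alpha^+|\leq\ell^3$ contribute.
\end{thm}

\begin{proof}
Take three alphabets $x,y,z$ of size $\ell$. The Cauchy identities give
\begin{align*}
\mathsf H&=\prod_{i,j,k}(1-x_iy_jz_k)^{-1}=\sum g(\lambda,\mu,\nu)\,s_\lambda(x)s_\mu(y)s_\nu(z),\\
\mathsf E&=\prod_{i,j,k}(1+x_iy_jz_k)=\sum g(\lambda,\mu,\nu')\,s_\lambda(x)s_\mu(y)s_\nu(z).
\end{align*}
Let $\psi$ be the operator which squares every variable, so that $\mathsf H=\mathsf E\cdot\psi\mathsf H$. Let $\phi$ be the linear operator which kills every monomial having an odd exponent and halves the exponents of all other monomials. Then $\phi(f\cdot\psi f')=\phi(f)f'$.

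Let $a$ be the product of the three Vandermonde determinants, and put $\Phi(f)=\phi(af)/a$ for $f$ symmetric in each alphabet. The entries of $\kappa+\delta$ are all even precisely when $\kappa=\lambda^+$ for some partition $\lambda$. In that case $\kappa+\delta=2(\lambda+\delta)$. By the bialternant formula, $\Phi$ sends $s_{\lambda^+}s_{\mu^+}s_{\nu^+}$ to $s_\lambda s_\mu s_\nu$ and kills every other product of three Schur polynomials. Moreover,
\begin{equation}\label{phi}
\Phi(f\,\mathsf H)=\Phi(f\,\mathsf E)\,\mathsf H
\end{equation}
for every such polynomial $f$.

Now take $f=1$ and compare the coefficients of $s_\lambda s_\mu s_\nu$. The last assertion holds because $\mathsf E$ has degree $\ell^3$ in each alphabet.
\end{proof}

\begin{cor}
Let $\lambda,\mu,\nu\vdash s$ have at most $\ell$ rows, and let $k\geq0$. Then
\begin{equation}\label{ray}
g\big(2^k(\lambda+\delta)-\delta,\ 2^k(\mu+\delta)-\delta,\ 2^k(\nu+\delta)-\delta\big)
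\end{equation}
is a sum of products of $O(k+1)$ factors. Each factor is a Littlewood--Richardson or Kronecker coefficient of size at most $\max(s,2\ell^3)$. If Kronecker coefficients with unary input belong to $\#\mathsf P$, then so does \eqref{ray}, as a function of $(\lambda,\mu,\nu,\ell,k)$ in unary.
\end{cor}

\begin{proof}
The number \eqref{ray} is the coefficient of $s_\lambda s_\mu s_\nu$ in $\Phi^k(\mathsf H)$. By \eqref{phi}, we have $\Phi^k(\mathsf H)=f_k\mathsf H$, where $f_0=1$ and $f_{j+1}=\Phi(f_j\mathsf E)$. By induction, $f_j$ has degree at most $\ell^3$ in each alphabet.

Expand each product by the Littlewood--Richardson rule. This gives the asserted sum, which is indexed by sequences of $O(k+1)$ partitions of polynomial size. The class $\#\mathsf P$ is closed under such sums and products.
\end{proof}

The doubling rule applies only when the shifted parts $\kappa_i+\delta_i$ are all even. We do not know a subtraction-free version for the other residues.

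\section{Examples}

\begin{eg}
Suppose that $\lambda,\mu,\nu$ are hooks, so that $d=1$. There are four even cells, four odd cells and no even roots. The verifier applies the cutoff, tests the weight, and then applies three partial isometries. Each of these is normalised by the hook length $h=n$. The input register has $O(\log(n/\varepsilon))$ qubits, even when the arms and legs of all three hooks are comparable to $n$.
\end{eg}

\begin{eg}
The product of the projections $Q_\alpha$ need not be exact. Consider the zero weight space of the adjoint representation of $\mathfrak{sl}_3$. This is a plane containing no highest weight vector. The operators $Q_{12}$, $Q_{13}$ and $Q_{23}$ project onto three lines at mutual angle $\pi/3$, so their product has norm $1/4$.

By the formula in the proof of Lemma~\ref{contraction}, we have $p_{12}=Q_{12}$, $p_{23}=Q_{23}$ and
\[
p_{13}=Q_{13}+\tfrac13(1-Q_{13}).
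\]
One checks that $p_{12}p_{13}p_{23}=0$, as Theorem~\ref{ast} predicts.
\end{eg}

\begin{eg}
Take $\ell=2$ in Theorem~\ref{doubling}. The partitions occurring in $\mathsf E$ have parts at most $4$. Those of the form $\kappa^+$ are $(1)$, $(3)$ and $(3,2)$. The corresponding coefficients are
\[
g((1),(1),(1))=1,\qquad g((3),(3),(1^3))=0,\qquad g((3,2),(3,2),(2,2,1))=1 .
\]
Hence, for two-row partitions,
\[
g(\lambda^+,\mu^+,\nu^+)=g(\lambda,\mu,\nu)+g\big(\lambda-(1,1),\,\mu-(1,1),\,\nu-(1,1)\big),
\]
where the last term is zero if one of its arguments is not a partition. For instance,
\[
g((5,2),(5,2),(5,2))=g((2,1),(2,1),(2,1))+g((1),(1),(1))=2 .
\]
\end{eg}

\end{document}
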